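\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ms}{\mathcal{M}_*}
\newcommand{\Mh}{\widehat{\mathcal{M}}_{\gamma_n}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zl}{\underline{z}}
\newcommand{\zu}{\overline{z}}

\title{Marginal empirical likelihood and the exact range\\ of sure independence feature screening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many variables can be screened by the marginal empirical likelihood procedure of Chang, Tang and Wu (2013). Under their assumptions, we obtain the optimal exponent in the sure screening bound and a condition for selection consistency that is necessary and sufficient up to a constant factor. For signals of size $n^{-\kappa}$, $0<\kappa<1/2$, and polynomially many active variables, the procedure attains the full range $\log p=o(n^{1-2\kappa})$. For normal data the previous consistency range was $\log p=o(n^{(1/6)\wedge((1-2\kappa)/3)})$. The main tool is a two-sided moderate deviation theorem that requires only uniformly integrable second moments. It shows that the empirical likelihood ratio behaves like a Huber function of a normal variable, with its knot set by the single most adverse observation. This yields the boundary for selection consistency with sharp constants. The boundary can lie far above the Gaussian one, and a trimmed version of the procedure closes the gap.
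\end{abstract}

\section{Introduction}

When the number $p$ of explanatory variables far exceeds the sample size $n$, an analysis often begins by discarding the variables that show little marginal association with the response. The basic theoretical question is how large $p$ may be before this step loses relevant variables or keeps too many irrelevant ones.

For Gaussian linear models with marginal signals of size $n^{-\kappa}$, Fan and Lv (2008) showed that correlation screening allows $\log p$ to be nearly of order $n^{1-2\kappa}$. Fan and Song (2010) treated generalized linear models, and Li et al.\ (2012) studied rank correlations. In the Gaussian sequence model the limit for exact recovery of $s$ signals is known with its constant: the standardized signal must exceed $\sqrt{2\log p}+\sqrt{2\log s}$ to first order [Butucea et al.\ (2018), Gao and Stoev (2020)].

Chang, Tang and Wu (2013) proposed screening by the marginal empirical likelihood ratio [Owen (1988, 2001)], which is self-studentized and needs no parametric error law. If the products of the covariates and the response have tails of order $\exp(-cx^\gamma)$, they proved selection consistency for
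\begin{equation}\label{old}
\log p=o\bigl(n^{(\gamma/6)\wedge((1-2\kappa)\gamma/(\gamma+2))}\bigr).
\end{equation}
For normal data $\gamma=1$, so this range never goes beyond $n^{1/6}$. The bounds for the local version of the procedure in Chang, Tang and Wu (2016) contain a similar ceiling. To our knowledge, it has not been determined whether the gap between (\ref{old}) and $n^{1-2\kappa}$ is due to the statistic or to its analysis.

Several results on deviation probabilities are relevant. Large deviations of empirical likelihood tests were studied by Kitamura (2001) and Kitamura, Santos and Shaikh (2012), and moderate deviations of the estimators by Otsu (2011). Self-normalized sums have Gaussian moderate deviations under very weak moment conditions [Shao (1997), Jing, Shao and Wang (2003)]. Ming et al.\ (2026) proved a finite sample null bound for nonnegative data, where the range of the Lagrange multiplier is fixed in advance. The sensitivity of empirical likelihood to outliers is known [Tsao and Zhou (2001)], and Gupta, Sethi and Agrawal (2026) gave a deterministic lower bound for the ratio in terms of the sample mean, variance and maximum. For screening we need matching bounds on both tails, for unbounded data and for all thresholds up to $o(n)$.

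This paper contributes in two respects. First, it settles the range of the procedure under the assumptions of Chang, Tang and Wu (2013). Suppose that the covariates and the response have tail exponents $\gamma_1$ and $\gamma_2$, that $s$ variables are active, and that the others are uncorrelated with the response. Then selection consistency holds when $\log p$ is a small multiple of
\begin{equation}\label{Lambda}
\Lambda_n=\min\biggl\{n^{1-2\kappa},\ \frac{n^{1-\kappa}}{(\log n)^{1/\gamma_2}\{\log (ns)\}^{1/\gamma_1}}\biggr\},
\end{equation}
and it can fail for every threshold when $\log p$ is a large multiple of $\Lambda_n$. Second, we drop the exponential tail assumptions and find the boundary with sharp constants. The natural conjecture that empirical likelihood always attains the Gaussian boundary turns out to be false. We identify the correction, and show that trimming removes it.

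Section~\ref{s2} recalls the procedure, and Section~\ref{s3} contains the main results. Section~\ref{s4} gives the sharp boundary in the framework of estimating functions and introduces the trimmed procedure. Section~\ref{s5} works out two examples, and Section~\ref{s6} is a discussion. All proofs are in the Appendix.

\section{Methodology}\label{s2}

\subsection{Marginal empirical likelihood}

For $U_1,\ldots,U_n\in\mathbb{R}^r$, the empirical likelihood ratio at mean zero is
\begin{equation}\label{dual}
\begin{split}
\ell&=-2\log\sup\Bigl\{\prod_{i=1}^n nw_i: w_i\ge0,\ \sum_{i=1}^n w_i=1,\ \sum_{i=1}^n w_iU_i=0\Bigr\}\\
&=2\sup_{\lambda\in\mathbb{R}^r}\sum_{i=1}^n\log(1+\lambda^\T U_i),
\end{split}
\end{equation}
where $\log x=-\infty$ for $x\le0$, and $\ell=\infty$ if there are no feasible positive weights [Owen (2001), Chapter 3]. Invertible linear maps of the data do not change $\ell$.

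Let $(X_{i1},\ldots,X_{ip},Y_i)$, $i=1,\ldots,n$, be independent copies of a centered vector $(X_1,\ldots,X_p,Y)$ with $\E X_j^2=1$, and put $\rho_j=\E(X_jY)$. The distribution may depend on $n$, and $p\to\infty$. Let $\Ms$ be the set of active variables and $s=|\Ms|\ge1$. Write $\ell_j$ for (\ref{dual}) with $U_i=X_{ij}Y_i$. The procedure selects
\[
\Mh=\{1\le j\le p:\ell_j\ge\gamma_n\},
\]
and it is \emph{selection consistent} if $\PP(\Mh=\Ms)\to1$.

\subsection{The most adverse observation}\label{s22}

Let the $U_i$ be independent and identically distributed with nonsingular covariance matrix $\Sigma$. Define
\[
\mu=\Sigma^{-1/2}\E U_1,\qquad W_i=\Sigma^{-1/2}(U_i-\E U_1),\qquad z=\sqrt n\|\mu\|,\qquad M=\max_{i\le n}(-v^\T W_i),
\]
where $v$ is a unit vector with $\mu=\|\mu\|v$. Thus $z$ is the standardized signal, and $M$ is the largest deviation in the direction opposite to it. For $u>0$ put
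\begin{equation}\label{Gamma}
\Gamma(u)=\frac u2\Bigl(m+\frac1m\Bigr),\qquad m=\max\Bigl\{1,\frac{uM}{\sqrt n}\Bigr\}.
\end{equation}

The following heuristic explains this definition. Take $r=1$, unit variance and $\lambda=h/\sqrt n$. The sum in (\ref{dual}) is close to $h(z+N)-h^2/2$ with $N$ standard normal, but it is finite only for $h$ below about $b=\sqrt n/M$. Hence $\ell$ should be close to $H_b(z+N)$, where $H_b(x)=x^2$ for $0\le x\le b$ and $H_b(x)=2bx-b^2$ for $x>b$. The solution of $H_b(x)=u^2$ is $x=\Gamma(u)$. One observation can therefore raise the effective threshold from $u$ to $\Gamma(u)$.

\section{Main results}\label{s3}

We begin with a general theorem that makes the heuristic precise. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{t1}
In the setting of Section~\ref{s22}, let $r$ be fixed, let $\|\mu\|$ be bounded, and let $\|W_1\|^2$ be uniformly integrable over $n$. Suppose that $u\to\infty$ and $u=o(\sqrt n)$, and fix $\eps\in(0,1)$.
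\begin{enumerate}
\item[(i)] If $z\le u$, then $\log\PP(\ell\ge u^2)=-(u-z)^2/2+o(u^2)$.
\item[(ii)] For all large $n$,
$\PP(\ell<u^2)\le \E\Phi\{(1+\eps)\Gamma(u)-z\}+e^{-2u^2/3}$.
\item[(iii)] If $r=1$, then for all large $n$,
$\PP(\ell<u^2)\ge(1-\eps)\E\Phi\{(1-\eps)\Gamma(u)-z\}-e^{-2u^2/3}$.
\end{enumerate}
\end{theorem}

Since the sequence of distributions is arbitrary, the theorem holds uniformly over every family with bounded $\|\mu\|$ and uniformly integrable $\|W_1\|^2$. Part (i) says that the chi-square calibration is correct on the logarithmic scale at all thresholds $o(n)$, with no moment beyond the second. The remainder in (ii) and (iii) is of smaller order than the false selection probability of a null variable, so it does not affect selection consistency.

For screening we use the following assumptions, which are those of Theorems 2 and 4 of Chang, Tang and Wu (2013). As in those theorems, $\Ms$ enters only through the assumptions.

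\medskip
A.1: $\min_{j\in\Ms}|\rho_j|\ge c_1n^{-\kappa}$ for some $c_1>0$ and $\kappa\in[0,\frac12)$.

A.2: There are $K_1,K_2,\gamma_1,\gamma_2\in(0,\infty)$ such that, for all $j$ and $x>0$,
\[
\PP(|X_j|\ge x)\le K_1\exp(-K_2x^{\gamma_1}),\qquad \PP(|Y|\ge x)\le K_1\exp(-K_2x^{\gamma_2}).
\]

A.3: For all $j\notin\Ms$, $\E(X_j^2Y^2)\ge c_2$ and $|\rho_j|\le c_3n^{-\eta}$, where $c_2,c_3>0$ and $\eta\in(\kappa,\infty]$.
\medskip

Put $\gamma=\gamma_1\gamma_2/(\gamma_1+\gamma_2)$. By A.2, $\PP(|X_jY|\ge x)\le2K_1\exp(-K_2x^\gamma)$. The lower bound in A.3 cannot be omitted: a bounded centered variable can be negative with probability $1-n^{-2}$, and then $\ell=\infty$ with probability tending to one.

Under exponential tails, the next result bounds the lower tail without the remainder of Theorem~\ref{t1}.

\begin{proposition}\label{p1}
Let $U_1,\ldots,U_n$ be independent and identically distributed real variables with $\PP(|U_1|\ge x)\le2K_1\exp(-K_2x^\gamma)$ for all $x>0$, and $|\E U_1|\ge\rho>0$. There is $c>0$, depending only on $K_1$, $K_2$ and $\gamma$, such that for $0<t\le cn\rho^2$ and $T=n\rho/(16t)$,
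\[
\PP\Bigl(\ell<t,\ \max_{i\le n}|U_i|\le T\Bigr)\le\exp\{-c\min(n\rho^2,\,tT^\gamma)\}.
\]
\end{proposition}

This gives the sure screening property with the best possible exponent.

\begin{theorem}\label{t2}
Let $\tau\in(0,\frac12-\kappa)$, $\gamma_n=c_1^2n^{2\tau}$ and
\[
\alpha=(1-2\kappa)\wedge\{(1-\kappa-2\tau)\gamma\}.
\]
\begin{enumerate}
\item[(i)] Under A.1 and A.2, there is $C_1>0$, depending only on the constants in these assumptions, such that for all large $n$,
\[
\PP(\Ms\subset\Mh)\ge1-s\exp(-C_1n^{\alpha}).
\]
\item[(ii)] For all $\kappa,\tau,\gamma_1,\gamma_2$, there are distributions satisfying A.1 and A.2 with $s=1$, and a constant $C$, such that $\PP(\Ms\not\subset\Mh)\ge\exp(-Cn^\alpha)$ for all large $n$.
\end{enumerate}
\end{theorem}

The exponent in Theorem 2 of Chang, Tang and Wu (2013) is at most $(1-2\kappa)\wedge\{(1-2\kappa-2\tau)\gamma/2\}$. Theorem~\ref{t2} at least doubles the second term. For normal data and small $\tau$, their exponent is near $\frac12-\kappa$, whereas $\alpha=1-2\kappa$ whenever $2\tau\le\kappa$.

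We turn to the size of the selected set.

\begin{theorem}\label{t3}
Assume A.2 and A.3. If $\gamma_n\to\infty$, $\gamma_n=o(n)$ and $n^{1-2\eta}=o(\gamma_n)$, then uniformly in $j\notin\Ms$,
\[
\PP(\ell_j\ge\gamma_n)=\exp\{-(\tfrac12+o(1))\gamma_n\}.
\]
In particular, $\PP(|\Mh|>s)\le\PP(\Mh\not\subset\Ms)\le p\exp\{-(\frac12+o(1))\gamma_n\}$.
\end{theorem}

Thus the terms with exponents $\gamma/6$, $\gamma/(\gamma+2)$ and $\gamma\eta$ in Theorems 3 and 4 of Chang, Tang and Wu (2013) can all be removed. We can now state the exact range.

\begin{theorem}\label{t4}
Let $D_n=\log p+n^{1-2\eta}$, and let $\Lambda_n$ be given by (\ref{Lambda}).
\begin{enumerate}
\item[(i)] Under A.1--A.3, there are $c_4,c_5>0$, depending only on the constants in these assumptions, such that if $D_n\le c_5\Lambda_n$, then the procedure with $\gamma_n=c_4\Lambda_n$ is selection consistent.
\item[(ii)] Fix any $\kappa,\eta,\gamma_1,\gamma_2$, and let $s\le p/2$ and $D_n\ge20\Lambda_n$. There are distributions satisfying A.1--A.3 under which, with probability tending to one, at least $p^{1/3}$ inactive variables have a larger ratio than some active variable.
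\end{enumerate}
\end{theorem}

Part (ii) rules out every threshold, including data-driven ones, and also the rule that keeps the top $d\le p^{1/3}$ variables. The distributions in Theorems~\ref{t2}(ii) and \ref{t4}(ii) have $c_1=1/4$, $c_2=1/2$, $c_3=2$, $K_1=2$ and $K_2=1/2$.

If $\kappa>0$ and $s$ grows at most polynomially, then $\Lambda_n=n^{1-2\kappa}$ for large $n$. The procedure is then selection consistent for $\log p=o(n^{1-2\kappa})$, whatever the values of $\gamma_1$, $\gamma_2$ and $\eta>\kappa$. This is the range of Fan and Lv (2008), obtained without normality. If $s$ is unrestricted and $\eta=\infty$, the range is
\[
\log p\ \lesssim\ \min\Bigl[n^{1-2\kappa},\ \bigl\{n^{1-\kappa}(\log n)^{-1/\gamma_2}\bigr\}^{\gamma_1/(1+\gamma_1)}\Bigr].
\]
The response contributes only a logarithmic factor, because the same $n$ responses occur in all $p$ statistics.

\section{Extensions}\label{s4}

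\subsection{A broad framework and the sharp boundary}

In a model specified by estimating equations, $X_{ij}Y_i$ is replaced by the $j$th marginal estimating function evaluated at zero, a vector $U_{ij}\in\mathbb{R}^{r_j}$. The observations remain independent and identically distributed over $i$. Define $\ell_j$, $\mu_j$, $v_j$, $W_{ij}$, $z_j$, $M_j$ and $\Gamma_j$ as in Section~\ref{s2}, and put
\[
\zu=\max_{j\notin\Ms}z_j,\qquad \zl=\min_{j\in\Ms}z_j,\qquad u_*=\zu+\sqrt{2\log p}.
\]
In this section we assume only the following.

\medskip
A.4: The covariance matrices of the $U_{1j}$ are nonsingular, $r_j$ and $\|\mu_j\|$ are uniformly bounded, $\|W_{1j}\|^2$ is uniformly integrable over $j$ and $n$, and $u_*=o(\sqrt n)$.
\medskip

For $|\eps|<1$, define
\[
R_n(\eps)=\sum_{j\in\Ms}\E\Phi\{(1+\eps)\Gamma_j(u_*)-z_j\}.
\]

\begin{theorem}\label{t5}
Assume A.4.
\begin{enumerate}
\item[(i)] If $R_n(\eps)\to0$ for some $\eps\in(0,1)$, then the procedure with $\gamma_n=(1+\eps)^{2/3}u_*^2$ is selection consistent.
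\item[(ii)] Suppose that all $r_j=1$, that $U_{11},\ldots,U_{1p}$ are pairwise independent, that $s\le p/2$, and that $z_j=\zu=O(\sqrt{\log p})$ for all $j\notin\Ms$. If some threshold, possibly data-driven, is selection consistent, then $R_n(-\eps)\to0$ for every $\eps\in(0,1)$.
\end{enumerate}
\end{theorem}

Part (i) allows arbitrary dependence among the variables. Part (ii) applies to each individual sequence of distributions, not only to a least favorable one. Its independence condition holds, for example, when $Y$ is a random sign independent of the independent variables $U_{1j}$, and $X_j=YU_{1j}$. When the inactive variables are exactly null, a threshold just above $2\log p$ is therefore optimal.

The criterion separates into a Gaussian condition and a condition on outliers. Write $\xi_j=-v_j^\T W_{1j}$.

\begin{corollary}\label{c1}
Assume A.4. The procedure is selection consistent for a suitable $\gamma_n$ if, for some $\eps\in(0,1)$,
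\begin{equation}\label{gauss}
\zl\ge(1+\eps)\bigl(u_*+\sqrt{2\log s}\bigr)
\end{equation}
and if
\begin{equation}\label{outl}
n\sum_{j\in\Ms}\PP\bigl(\xi_j\ge C\sqrt n\,z_j/u_*^2\bigr)\to0
\end{equation}
holds with $C=1/10$. Under the conditions of Theorem~\ref{t5}(ii), (\ref{outl}) with $C=4$ is necessary.
\end{corollary}

\subsection{A trimmed screening procedure}

Condition (\ref{outl}) reflects a weakness of the statistic rather than of the data. Let all $r_j=1$. For each $j$, delete the $\lceil\gamma_n\rceil$ observations with the largest $|U_{ij}|$, compute (\ref{dual}) from the remaining ones, and select $j$ if the result is at least $\gamma_n$.

\begin{theorem}\label{t6}
Fix $\eps\in(0,1)$.
\begin{enumerate}
\item[(i)] Under A.4 and (\ref{gauss}), the trimmed procedure with $\gamma_n=(1+\eps/2)^{2/3}u_*^2$ is selection consistent.
\item[(ii)] Let the $U_{ij}$ be independent and normal with unit variance, with mean $\zl/\sqrt n$ for $j\in\Ms$ and $\zu/\sqrt n$ otherwise. Let $\Ms$ be uniformly distributed over the sets of size $s\le p/2$. If $\zu<\zl\le(1-\eps)(u_*+\sqrt{2\log s})$, then every procedure recovers $\Ms$ with probability tending to zero.
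\end{enumerate}
\end{theorem}

Part (ii) is the known Gaussian limit [Butucea et al.\ (2018), Gao and Stoev (2020)], included for comparison. It shows that the trimmed procedure is optimal, including the constant, as is the original procedure whenever (\ref{outl}) holds. Trimming has been combined with empirical likelihood by Hill and Prokhorov (2016), and Oliveira, Orenstein and Rico (2025) obtained sharp sub-Gaussian constants for the trimmed mean.

\section{Examples}\label{s5}

Both examples assume A.4. The statements about failure also assume the conditions of Theorem~\ref{t5}(ii).

\begin{example}[Polynomial tails]
Let $\zu=0$, let $z_j\asymp n^{1/2-\kappa}$ on $\Ms$, and let $\E\|W_{1j}\|^q$ be bounded for some $q>2$. By Corollary~\ref{c1} and Markov's inequality, the procedure is selection consistent if
\[
\log p=o\bigl(\min\{n^{1-2\kappa},\ n^{1-\kappa}(ns)^{-1/q}\}\bigr).
\]
If $\PP(\xi_j\ge x)\asymp x^{-q}$ uniformly on $\Ms$, then $\log p=o\{n^{1-\kappa}(ns)^{-1/q}\}$ is necessary. Hence the full range is available under finitely many moments when $ns=O(n^{q\kappa})$, and is lost when $ns/n^{q\kappa}\to\infty$.
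\end{example}

\begin{example}[Weibull-type tails]\label{e2}
Let $z_j=\zl$ on $\Ms$, and suppose that $\log\PP(\xi_j\ge x)\sim-Kx^\nu$ as $x\to\infty$, uniformly in $j\in\Ms$ and $n$, where $K,\nu>0$. Let $g(x)$ be the value of $\Gamma(u_*)$ when $M=x$, and put
\[
z^\dagger=\max_{0\le y\le\log s}\bigl\{\sqrt{2y}+g(x_y)\bigr\},\qquad x_y=\Bigl\{\frac{\log(ns)-y}{K}\Bigr\}^{1/\nu}.
\]
For each $\eps\in(0,1)$, the procedure is selection consistent for a suitable $\gamma_n$ if $\zl\ge(1+\eps)z^\dagger$, and for no threshold if $\zl\le(1-\eps)z^\dagger$. When $u_*x_0\le\sqrt n$, $z^\dagger$ equals the Gaussian boundary $u_*+\sqrt{2\log s}$. When $u_*x_0/\sqrt n\to\infty$, $z^\dagger\sim u_*^2x_0/(2\sqrt n)$, which is of larger order.
\end{example}

\section{Discussion}\label{s6}

Heavy tails do not change the exponential rate at which marginal empirical likelihood selects null variables. They affect its power, and they do so through one observation per active variable. Some questions remain. The converse statements in Theorems~\ref{t1} and \ref{t5} are proved for scalar estimating functions only. For $r_j>1$ the multiplier may be able to move around an outlier, so our sufficient condition need not be necessary for a given distribution. We have not treated $\log p\asymp n$, which matters for bounded data with nonvanishing signals, or the iterative version of the procedure.

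\appendix
\section{Proofs}

\subsection{A normal approximation}

We use the following result of Zaitsev (1987), in the coupling form given by the Strassen--Dudley theorem; see Berthet and Mason (2006). Let $S$ be a sum of independent centered vectors in $\mathbb{R}^r$, each of norm at most $d$, and let $x>0$. Using an independent randomization, one can construct a centered normal vector $G$ with the covariance of $S$ such that
\begin{equation}\label{zai}
\PP(\|S-G\|>x)\le C_r\exp(-c_rx/d),
\end{equation}
where $C_r,c_r>0$ depend only on $r$.

Assume the conditions of Theorem~\ref{t1}. By invariance, take $U_i=\mu+W_i$. Then $\ell=2\sup_hL(h)$, where
\[
L(h)=\sum_{i=1}^n\log(1+h^\T U_i/\sqrt n).
\]
This function is concave and $L(0)=0$. Hence, if $L<0$ on the sphere $\|h\|=3u$, the supremum may be restricted to $\|h\|\le3u$.

Let $\omega(x)=\sup_n\E\{\|W_1\|^2I(\|W_1\|>x)\}$ and
\[
a=u/\sqrt n,\qquad \delta=\max\{a^{1/2},\omega(a^{-1/2})^{1/3}\},\qquad T=\delta/a.
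\]
Then $\delta\to0$, $T\ge a^{-1/2}\to\infty$ and $\omega(T)\le\delta^3$. We take $n$ so large that $\delta$ is small and $T>\|\mu\|$. It follows that
\begin{equation}\label{mom}
\E\{(a\|W_1\|)^kI(\|W_1\|>T)\}\le\delta a^2\qquad(k=0,1,2).
\end{equation}
Let $J=\{i:\|W_i\|>T\}$, and let $\mathcal G$ be generated by the vectors $W_iI(i\in J)$. Let $L_0$ be the part of the sum $L$ over $i\notin J$. For $\|h\|\le3u$, the part over $J$ is at most
\[
B=\sum_{i\in J}\log(1+6a\|W_i\|).
\]
Both $B$ and the variable $m$ in (\ref{Gamma}) are $\mathcal G$-measurable, the latter because $aT<1$. By (\ref{mom}),
\begin{equation}\label{B}
\E e^{2B}\le(1+49\delta a^2)^n\le e^{49\delta u^2}.
\end{equation}

\begin{lemma}\label{l1}
On an enlarged probability space there are a standard normal vector $N$ independent of $\mathcal G$, numbers $e_n\to0$, and events $E_n$ with $u^{-2}\log\PP(E_n^c)\to-\infty$, such that on $E_n$ we have $|J|\le e_nu^2$ and
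\[
\sup_{\|h\|\le3u}\bigl|L_0(h)-h^\T(zv+N)+\tfrac12\|h\|^2+\tfrac12(h^\T\mu)^2\bigr|\le e_nu^2.
\]
\end{lemma}

\begin{proof}
Call $Z_n$ negligible if $u^{-2}\log\PP(|Z_n|>\eps)\to-\infty$ for every $\eps>0$. By (\ref{mom}), $\E\delta^{-|J|}\le(1+a^2)^n\le e^{u^2}$, so $|J|/u^2$ is negligible.

Put $W_i'=W_i$ for $i\notin J$. For $i\in J$, let $W_i'$ be a fresh draw from the law of $W_1$ given $\|W_1\|\le T$. The $W_i'$ are independent, have this conditional law, and are independent of $\mathcal G$. Their covariance $\Sigma'$ tends to $I_r$. By (\ref{mom}), $S'=n^{-1/2}\sum_iW_i'$ satisfies $\|\E S'\|\le2\delta u$.

Apply (\ref{zai}) to $S'-\E S'$ with $d=2T/\sqrt n=2\delta/u$ and $x=\delta^{1/2}u$, and set $N=(\Sigma')^{-1/2}G$. Then $N$ is independent of $\mathcal G$. Since $\|G-N\|\le o(1)\|N\|$, the variable $\|S'-N\|/u$ is negligible.

Let $V'=n^{-1}\sum_i(\mu+W_i')(\mu+W_i')^\T$. Its mean is $I_r+\mu\mu^\T+o(1)$. The entries of each summand are $O(T^2)$ and have second moments $O(T^2)$. As $n/T^2=u^2/\delta^2$, Bernstein's inequality shows that $\|V'-I_r-\mu\mu^\T\|$ is negligible.

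For $\|h\|\le3u$, the numbers $x_i=h^\T(\mu+W_i')/\sqrt n$ satisfy $|x_i|\le6\delta$. Therefore, uniformly in $h$,
\[
L_0(h)=\sum_{i=1}^n\log(1+x_i)+O(\delta|J|)=h^\T(zv+S')-\tfrac12\{1+O(\delta)\}h^\T V'h+O(\delta|J|).
\]
So the supremum in the lemma, divided by $u^2$, is negligible. Let $e_n\to0$ slowly enough.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

\emph{Part (i).} Let $x=\|zv+N\|$. On $E_n$, for $\|h\|\le3u$,
\[
L(h)\le\|h\|x-\|h\|^2/2+B+e_nu^2.
\]
If $x^2+2B<(1-2e_n)u^2$, this bound is below $u^2/2$ on the ball and negative on its boundary, so $\ell<u^2$. Otherwise $x+2B/u\ge(1-2e_n)u$, because $x\ge x^2/u$ when $x\le u$. With $w=u-z\in[0,u]$, this gives
\[
w\|N\|+2B\ge w(\|N\|+2B/u)\ge w^2-2e_nu^2.
\]
Now $\E e^{w\|N\|}\le\exp\{w^2/2+o(u^2)\}$, and $N$ is independent of $B$. Markov's inequality and (\ref{B}) give the upper bound.

For the lower bound, (\ref{mom}) gives $\PP(J=\emptyset)\ge(1-\delta a^2)^n=e^{-o(u^2)}$. On $E_n\cap\{J=\emptyset\}$, since $\|\mu\|\le a$,
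\[
L(uv)\ge u(z+v^\T N)-u^2/2-(e_n+a^2)u^2.
\]
This is at least $u^2/2$ if $v^\T N\ge w+(e_n+a^2)u$. The last event is independent of $J$ and has probability $\exp\{-w^2/2+o(u^2)\}$. Subtracting $\PP(E_n^c)$ does not affect this order.

\medskip
\emph{Part (ii).} Write $\Gamma=\Gamma(u)\ge u$ and $y=z+v^\T N$. Fix $\theta<1$ with $\theta(1+\eps/2)>1$, and put $b=\theta u/m$ and $h=bv$. Then $h^\T U_i/\sqrt n\ge-\theta aM/m\ge-\theta$ for every $i$. On $E_n$, the terms in $J$ therefore contribute at least $e_nu^2\log(1-\theta)=o(u^2)$ to $L(h)$.

Suppose also that $y\ge(1+\eps)\Gamma$ and $|v^\T N|\le2u$. Then $z\le3y$, so $(h^\T\mu)^2\le a\|\mu\|\,bz=o(1)\,by$. Moreover, $b\Gamma\ge\theta u^2/2+b^2/2$. For large $n$, Lemma~\ref{l1} yields
\[
L(h)\ge(1+\eps/2)b\Gamma-b^2/2-o(u^2)\ge(1+\eps/2)\theta u^2/2-o(u^2)\ge u^2/2.
\]
Thus $\PP(\ell<u^2)\le\PP\{y<(1+\eps)\Gamma\}+2\Phi(-2u)+\PP(E_n^c)$. Since $N$ is independent of $\Gamma$, (ii) follows.

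\medskip
\emph{Part (iii).} Take $v=1$, and let $B^+=6a\sum_iW_iI(W_i>T)$. For $0\le h\le3u$, the terms in $J$ contribute at most $B^+$, because $U_i<0$ when $W_i<-T$. Define
\[
F_1=\{-u/10\le z+N\le(1-\eps)\Gamma\},\qquad F_2=\{B^+\le\eps u^2/4\},\qquad F_3=\{B\le2u^2/5\}.
\]
We show that $\ell<u^2$ on $E_n\cap F_1\cap F_2\cap F_3$ for large $n$.

For $-3u\le h\le0$, we have $L(h)\le|h|u/10-h^2/2+(2/5+e_n)u^2$. This is at most $(0.405+e_n)u^2$, and it is negative at $h=-3u$. For $0\le h\le3u$,
\begin{equation}\label{pos}
L(h)\le(1-\eps)h\Gamma-h^2/2+(\eps/4+e_n)u^2.
\end{equation}
If $m=1$, then $h\Gamma-h^2/2\le u^2/2$, and (\ref{pos}) is negative at $h=3u$. If $m>1$, then $L(h)=-\infty$ unless
\[
h<u/(m-a\mu)=\{1+o(1)\}h_0,\qquad h_0=u/m.
\]
In particular $L(3u)=-\infty$. The concave function $h\Gamma-h^2/2$ equals $u^2/2$ at $h_0$, with slope in $[0,\Gamma]$ there, and $h_0\Gamma\le u^2$. It is therefore at most $u^2/2+o(u^2)$ on this range. In both cases (\ref{pos}) gives $L(h)\le\{1-\eps/2+o(1)\}u^2/2$ on $[0,3u]$. This proves the claim.

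Let $\mathcal H\subset\mathcal G$ be generated by the variables $W_iI(W_i<-T)$. Then $\Gamma$ is $\mathcal H$-measurable. By (\ref{mom}), $\E(B^+\mid\mathcal H)\le12\delta u^2$, so $\PP(F_2\mid\mathcal H)\ge1-48\delta/\eps$. Since $\Phi(-z-u/10)\le e^{-u^2/200}\Phi(-z)$, we also have
\[
\PP(F_1\mid\mathcal G)\ge(1-e^{-u^2/200})\,\Phi\{(1-\eps)\Gamma-z\}.
\]
Hence $\PP(F_1\cap F_2)\ge\{1-o(1)\}\E\Phi\{(1-\eps)\Gamma-z\}$. Finally, (\ref{B}) gives $\PP(F_3^c)+\PP(E_n^c)\le e^{-2u^2/3}$ for large $n$. \qed

\subsection{Proof of Proposition \ref{p1}}

We may assume that $\E U_1\ge\rho$. Put $\lambda=1/(2T)$ and $V_i=(U_i-\lambda U_i^2)I(|U_i|\le T)$. Since $1/T\le16c\rho$, for small $c$ we have
\[
\E V_1\ge\rho-3\E U_1^2/(2T)\ge\rho/2.
\]
As $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, the event in the proposition implies $\sum_iV_i<t/(2\lambda)<n\rho/4$.

Let $\theta=c_0\min(\rho,T^{\gamma-1})$. If $\gamma\le1$, then $\theta|V_1|\le\frac32c_0|U_1|^\gamma$. If $\gamma>1$, then $\theta|V_1|\le\frac32c_0\rho(1+|U_1|^\gamma)$, and $\rho\le\E|U_1|$ is bounded. In either case there is $C_0$, depending only on $K_1,K_2,\gamma$, such that $\E(V_1^2e^{\theta|V_1|})\le C_0$ for all small $c_0$. Taking $c_0\le1/(4C_0)$, we get
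\[
\E e^{-\theta V_1}\le1-\theta\rho/2+C_0\theta^2/2\le e^{-3\theta\rho/8}.
\]
Hence $\PP(\sum_iV_i<n\rho/4)\le e^{-n\theta\rho/8}$. It remains to note that $n\rho T^{\gamma-1}=16tT^\gamma$. \qed

\subsection{Proofs of Theorems \ref{t2}(i), \ref{t3} and \ref{t4}(i)}

For Theorem~\ref{t2}(i), apply Proposition~\ref{p1} with $\rho=c_1n^{-\kappa}$ and $t=\gamma_n$, so that $T\asymp n^{1-\kappa-2\tau}$. Add $\PP(\max_i|X_{ij}Y_i|>T)\le2K_1n\exp(-K_2T^\gamma)$, and sum over $j\in\Ms$.

Under A.2 and A.3, the variables $X_jY$, $j\notin\Ms$, have bounded fourth moments and, for large $n$, variances at least $c_2/2$. So Theorem~\ref{t1} applies to them uniformly, with $z_j^2\le2c_3^2n^{1-2\eta}/c_2$. Its part (i) gives Theorem~\ref{t3}.

For Theorem~\ref{t4}(i), let $t=c_4\Lambda_n$ and $\rho=c_1n^{-\kappa}$. Then $t\to\infty$ and $t=o(n)$. With probability at least $1-2K_1/n$,
\[
\max_{i\le n,\,j\in\Ms}|X_{ij}Y_i|\le(2\log n/K_2)^{1/\gamma_2}\{2\log(ns)/K_2\}^{1/\gamma_1}.
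\]
Choose $c_4$ so small that this bound is at most $T=n\rho/(16t)$, that $T\ge1$, and that $t\le\min(c,1)n\rho^2$. Proposition~\ref{p1} gives $\PP(\Ms\not\subset\Mh)\le2K_1/n+se^{-ct}$. If $c_5$ is small, then $z_j^2\le t/4$ for $j\notin\Ms$, and Theorem~\ref{t1}(i) gives $\PP(\Mh\not\subset\Ms)\le pe^{-t/9}$ for large $n$. Both bounds tend to zero when $c_5$ is small, since $\log p\le c_5t/c_4$. \qed

\subsection{Proofs of Theorems \ref{t2}(ii) and \ref{t4}(ii)}

\emph{The construction.} Fix probabilities $\pi,\pi'$ and numbers $A_1,A_2\ge1$. An observation is \emph{rare} with probability $\pi$ and \emph{ordinary} otherwise.
\begin{itemize}
\item In an ordinary observation, $R=1$ and $V_1,\ldots,V_p$ are independent signs, with mean $b=n^{-\kappa}/2$ on $\Ms$ and mean $n^{-\eta}$ elsewhere.
\item In a rare observation, $R=A_2$ and $V_j=0$ for $j\notin\Ms$. Independently for each $j\in\Ms$, $V_j=-A_1$ with probability $\pi'$, and $V_j=0$ otherwise.
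\end{itemize}
With an independent symmetric sign $\zeta$, put $Y=\zeta R$ and $X_j=\zeta V_j/(\E V_j^2)^{1/2}$. By scale invariance, $\ell_j$ may be computed from the values of $RV_j$. Both choices of parameters below satisfy, for large $n$,
\[
\E V_j^2\to1,\qquad \pi\pi'A_1A_2=o(n^{-1/2}),\qquad \pi\le2e^{-A_2^{\gamma_2}/2},\qquad \pi\pi'\le e^{-2A_1^{\gamma_1}/3}.
\]
Hence A.1--A.3 hold with the constants listed after Theorem~\ref{t4}. When $\eta=\infty$, symmetry shows that $\Ms$ is also the support of the population least squares coefficient of $Y$ on $X_1,\ldots,X_p$.

Let $n'$ be the number of ordinary observations, and let $S_j$ be the sum of their signs $V_j$. For $|S_j|<n'$, the ratio (\ref{dual}) computed from these signs alone is
\[
n'\{(1+x)\log(1+x)+(1-x)\log(1-x)\},\qquad x=S_j/n',
\]
which lies in $[S_j^2/n',\,2S_j^2/n']$. The lower bound also holds when $|S_j|=n'$. Zero observations do not change (\ref{dual}). If the value $-A_1A_2$ occurs for variable $j$ and $0<S_j<n'$, then the multiplier must be below $1/(A_1A_2)$. Using $\log(1+x)\le x$, we obtain
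\begin{equation}\label{cap}
2\sup_{\lambda\ge0}\sum_i\log(1+\lambda R_iV_{ij})\le2\min\{S_j/(A_1A_2),\,S_j^2/n'\}.
\end{equation}
For $j\in\Ms$ and $n'\sim n$, Chebyshev's inequality shows that $nb/2\le S_j\le3nb/2$ with conditional probability tending to one.

\medskip
\emph{Theorem \ref{t2}(ii).} Let $\Ms=\{1\}$ and $T=4nb/\gamma_n\asymp n^{1-\kappa-2\tau}$. Take
\[
A_1=T^{\gamma/\gamma_1},\qquad A_2=T^{\gamma/\gamma_2},\qquad \pi=e^{-T^\gamma},\qquad \pi'=1,
\]
so that $A_1A_2=T$. With probability at least $\pi/2$, exactly one observation is rare and $T<S_1\le3nb/2$. The sample mean is then positive, so the optimal multiplier is nonnegative, and (\ref{cap}) gives $\ell_1\le3\gamma_n/4$. Also, with probability at least $(1-b^2)^{n/2}/\{2(n+1)\}$, no observation is rare and $S_1\in\{0,1\}$, in which case $\ell_1\le2/n$. The larger of these two probabilities is at least $\exp(-Cn^\alpha)$.

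\medskip
\emph{Theorem \ref{t4}(ii).} Take
\[
A_1=\min[n,\{\log(ns)\}^{1/\gamma_1}],\qquad A_2=(\log n)^{1/\gamma_2},\qquad \pi=(\log n)/n,\qquad \pi'=1/s.
\]
First, $D_n\ge n^{c}$ for some $c>0$ and all large $n$. Indeed, if $D_n<n^c$ with $c$ small, then $\log s<n^c$, and so $\Lambda_n>n^c$, contrary to $D_n\ge20\Lambda_n$.

With probability tending to one, the number $k$ of rare observations lies between $\frac12\log n$ and $2\log n$. Given $k$, the value $-A_1A_2$ occurs for some $j\in\Ms$ with probability at least $1-e^{-k}$. Choose the first such $j$; this choice does not depend on the ordinary signs. With probability tending to one, $0<S_j\le3nb/2$, and (\ref{cap}) is then at most $2\Lambda_n+2$. A negative multiplier must exceed $-1$. For such a multiplier the ordinary terms have a negative sum, and the rare terms sum to at most $k\log(1+A_1A_2)=O(\log^2n)$. Since $\Lambda_n\le D_n/20$ and $\Lambda_n=o(n)$, we conclude that
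\[
\ell_j\le2\Lambda_n+O(\log^2n)<\min(D_n,n)/8.
\]

Given $n'$, the sums $S_l$, $l\notin\Ms$, are independent, and $\ell_l\ge S_l^2/n'$. If $n^{1-2\eta}\ge\log p$, then each $S_l$ exceeds $n^{1-\eta}/2$ with probability tending to one, and then $\ell_l\ge D_n/8$. This happens for at least $p/4$ indices, with probability tending to one.

If $n^{1-2\eta}<\log p$, let $k_0$ be the largest integer with the parity of $n'$ such that $k_0^2\le n'\min(\log p,n')/2$. Comparison with symmetric signs and the standard lower bound for binomial coefficients give
\[
\PP(S_l\ge k_0\mid n')\ge(n+1)^{-1}e^{-k_0^2/n'}\ge(n+1)^{-1}p^{-1/2}.
\]
On this event $\ell_l\ge\min(\log p,n)/3\ge\min(D_n,n)/6$. As $\log p\ge n^c/2$, it occurs for more than $p^{1/3}$ indices with probability tending to one. \qed

\subsection{Proofs of Theorem \ref{t5} and Corollary \ref{c1}}

From (\ref{Gamma}), $\Gamma(\theta u)\le\theta^2\Gamma(u)$ for $\theta\ge1$, and the reverse inequality holds for $\theta\le1$.

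For part (i), let $\theta=(1+\eps)^{1/3}$. By Theorem~\ref{t1}(i), the expected number of false selections is at most
\[
p\exp\{-(\theta u_*-\zu)^2/2+o(u_*^2)\}\le\exp\{-(\theta-1)^2u_*^2/2+o(u_*^2)\}\to0.
\]
Apply Theorem~\ref{t1}(ii) with $\theta-1$ in place of $\eps$. The expected number of missed variables is at most $R_n(\eps)+se^{-2u_*^2/3}\le R_n(\eps)+p^{-1/3}\to0$.

For part (ii), monotonicity allows us to take $\eps$ so small that $\theta=(1-\eps)^{1/3}$ satisfies $\theta^2>3/4$ and $\theta u_*\ge\zu$. Let $t=\theta^2u_*^2$. For pairwise independent events whose probabilities sum to $\lambda$, the second moment inequality shows that at least one occurs with probability at least $\lambda/(1+\lambda)$. By Theorem~\ref{t1}(i), $\PP(\ell_j\ge t)\ge p^{-\theta^2-o(1)}$ for $j\notin\Ms$. Hence $\max_{j\notin\Ms}\ell_j\ge t$ with probability tending to one. Selection consistency then forces $\PP(\min_{j\in\Ms}\ell_j<t)\to0$, and so $\sum_{j\in\Ms}\PP(\ell_j<t)\to0$. By Theorem~\ref{t1}(iii), with $1-\theta$ in place of $\eps$, this sum is at least $\theta R_n(-\eps)-p^{1-4\theta^2/3}$. Thus $R_n(-\eps)\to0$.

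For the corollary, $M_j<\sqrt nz_j/(10u_*^2)$ implies $\Gamma_j(u_*)\le\max(u_*,z_j/10)$. Therefore
\[
R_n(\eps/2)\le s\Phi\{(1+\eps/2)u_*-\zl\}+s\Phi(-8u_*)+n\sum_{j\in\Ms}\PP\{\xi_j\ge\sqrt nz_j/(10u_*^2)\},
\]
and each term tends to zero. Conversely, $M_j\ge4\sqrt nz_j/u_*^2$ implies $\Gamma_j(u_*)\ge2z_j$. Hence
\[
R_n(-1/2)\ge\tfrac12\sum_{j\in\Ms}\PP(M_j\ge4\sqrt nz_j/u_*^2).
\]
Necessity follows because $\PP(M_j\ge x)\ge\frac12\min\{1,n\PP(\xi_j\ge x)\}$. \qed

\subsection{Proof of Theorem \ref{t6}}

For part (i), fix $j$, let $u^2=\gamma_n$, and use the notation of Lemma~\ref{l1}. On $E_n$, fewer than $\lceil u^2\rceil$ observations have $|U_i|>2T$, so all of them are deleted. The retained set differs from $J^c$ in at most $2\lceil u^2\rceil$ indices, each with $|U_i|\le2T$. The trimmed objective is therefore $L_0(h)+O(\delta u^2)$, uniformly for $|h|\le3u$. The proofs of the upper bounds in Theorem~\ref{t1}(i) and (ii) now apply with $B=0$ and $m=1$. The proof of Theorem~\ref{t5}(i) then applies with $\eps/2$ in place of $\eps$, and with $R_n(\eps/2)$ replaced by $s\Phi\{(1+\eps/2)u_*-\zl\}$. This tends to zero by (\ref{gauss}).

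For part (ii), the posterior mode of $\Ms$ consists of the $s$ largest sample means, and it maximizes the probability of recovery. It is correct only if $\zl-\zu$ exceeds the sum of two independent maxima, of $p-s$ and of $s$ standard normal variables. This sum is $\{1+o_p(1)\}(\sqrt{2\log p}+\sqrt{2\log s})$, whereas $\zl-\zu\le(1-\eps)(\sqrt{2\log p}+\sqrt{2\log s})$. \qed

\subsection{Proof of the claims in Example \ref{e2}}

Let $N$ be a standard normal variable independent of $M_j$. Then $R_n(c-1)=\sum_{j\in\Ms}\PP\{N+cg(M_j)\ge\zl\}$. The function $g$ is nondecreasing and at least $u_*$. Also $g(cx)\le cg(x)$ for $c\ge1$, with the reverse inequality for $c\le1$.

Suppose that $\zl\ge(1+\eps)z^\dagger$, and choose $c>1$ with $c^2+c-1<1+\eps$. Put
\[
Q_1=[K\{(M_j)_+/c\}^\nu-\log n]_+,\qquad Q_2=\{N-(c-1)u_*\}_+^2/2.
\]
If $Q_1+Q_2\le\log s$, then with $y=Q_2$ we have $M_j\le cx_y$, and so
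\[
N+cg(M_j)\le\sqrt{2y}+(c-1)u_*+c^2g(x_y)<\zl.
\]
For some $\beta>0$ and all $y\ge0$, the union bound gives $\PP(Q_1>y)\le n^{-\beta}e^{-(1+\beta)y}$. Thus $\E(e^{Q_1};Q_1>0)\to0$. Direct integration gives $\E(e^{Q_2};Q_2>0)\to0$. By independence,
\[
s\,\PP(Q_1+Q_2>\log s)\le\E(e^{Q_1+Q_2};Q_1+Q_2>0)\to0
\]
uniformly in $j$. Hence $R_n(c-1)\to0$, and Theorem~\ref{t5}(i) applies.

Suppose that $\zl\le(1-\eps)z^\dagger$. Let $c=(1-\eps)^{1/2}$, and let $y$ attain the maximum defining $z^\dagger$. For large $n$, $n\PP(\xi_j\ge cx_y)\ge e^y/s$, so $\PP(M_j\ge cx_y)\ge e^y/(2s)$. Also $\PP(N\ge c\sqrt{2y})\ge c'e^{-y}$ for some $c'>0$ depending only on $c$. On the intersection of these events, $N+cg(M_j)\ge c^2z^\dagger\ge\zl$. Hence $R_n(c-1)\ge c'/2$, and Theorem~\ref{t5}(ii) applies. \qed

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Berthet, P. and Mason, D. M. (2006). Revisiting two strong approximation results of Dudley and Philipp. In \emph{High Dimensional Probability}. \emph{IMS Lecture Notes Monogr. Ser.} \textbf{51} 155--172.

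Butucea, C., Ndaoud, M., Stepanova, N. A. and Tsybakov, A. B. (2018). Variable selection with Hamming loss. \emph{Ann. Statist.} \textbf{46} 1837--1875.

Chang, J., Tang, C. Y. and Wu, Y. (2013). Marginal empirical likelihood and sure independence feature screening. \emph{Ann. Statist.} \textbf{41} 2123--2148.

Chang, J., Tang, C. Y. and Wu, Y. (2016). Local independence feature screening for nonparametric and semiparametric models by marginal empirical likelihood. \emph{Ann. Statist.} \textbf{44} 515--539.

Fan, J. and Lv, J. (2008). Sure independence screening for ultrahigh dimensional feature space. \emph{J. R. Stat. Soc. Ser. B} \textbf{70} 849--911.

Fan, J. and Song, R. (2010). Sure independence screening in generalized linear models with NP-dimensionality. \emph{Ann. Statist.} \textbf{38} 3567--3604.

Gao, Z. and Stoev, S. (2020). Fundamental limits of exact support recovery in high dimensions. \emph{Bernoulli} \textbf{26} 2605--2638.

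Gupta, P., Sethi, A. and Agrawal, S. (2026). Reliable scale-free bandits via empirical likelihood. Available at arXiv:2610.18055.

Hill, J. B. and Prokhorov, A. (2016). GEL estimation for heavy-tailed GARCH models with robust empirical likelihood inference. \emph{J. Econometrics} \textbf{190} 18--45.

Jing, B.-Y., Shao, Q.-M. and Wang, Q. (2003). Self-normalized Cram\'er-type large deviations for independent random variables. \emph{Ann. Probab.} \textbf{31} 2167--2215.

Kitamura, Y. (2001). Asymptotic optimality of empirical likelihood for testing moment restrictions. \emph{Econometrica} \textbf{69} 1661--1672.

Kitamura, Y., Santos, A. and Shaikh, A. M. (2012). On the asymptotic optimality of empirical likelihood for testing moment restrictions. \emph{Econometrica} \textbf{80} 413--423.

Li, G., Peng, H., Zhang, J. and Zhu, L. (2012). Robust rank correlation based screening. \emph{Ann. Statist.} \textbf{40} 1846--1877.

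Ming, J., Ramdas, A., Shen, Y., Wang, R. and Waudby-Smith, I. (2026). Combining e-values using demi-supermartingales. Available at arXiv:2603.10329.

Oliveira, R. I., Orenstein, P. and Rico, Z. F. (2025). Finite-sample properties of the trimmed mean. Available at arXiv:2501.03694.

Otsu, T. (2011). Moderate deviations of generalized method of moments and empirical likelihood estimators. \emph{J. Multivariate Anal.} \textbf{102} 1203--1216.

Owen, A. B. (1988). Empirical likelihood ratio confidence intervals for a single functional. \emph{Biometrika} \textbf{75} 237--249.

Owen, A. B. (2001). \emph{Empirical Likelihood}. Chapman \& Hall/CRC, New York.

Shao, Q.-M. (1997). Self-normalized large deviations. \emph{Ann. Probab.} \textbf{25} 285--328.

Tsao, M. and Zhou, J. (2001). On the robustness of empirical likelihood ratio confidence intervals for location. \emph{Canad. J. Statist.} \textbf{29} 129--140.

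Zaitsev, A. Yu. (1987). On the Gaussian approximation of convolutions under multidimensional analogues of S. N. Bernstein's inequality conditions. \emph{Probab. Theory Related Fields} \textbf{74} 535--566.

\endgroup
\end{document}
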